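\documentclass[onecolumn,aps,prd,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bh}{\bar h}

\begin{document}

\title{Dyonic black holes with non-Einstein and evolving horizons in massive gravity with generalized quasitopological electromagnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study dyonic black holes of massive gravity with generalized quasitopological electromagnetism in $d\geq4$ dimensions. We do not assume that the spacetime is static, that the horizon has constant curvature, or that the reference metric is proportional to the horizon metric. For metrics of Robinson--Trautman form with a closed transverse space, we reduce the field equations to necessary and sufficient conditions on that space. These contain the known topological dyons, prove their uniqueness in this class for generic couplings, and yield two new kinds of exact black holes. The first kind is static. With a quadratic graviton potential, every closed oriented Riemannian manifold of dimension at least three is, up to scale, a horizon for a suitable reference metric. The usual round reference metric admits squashed spheres and, at one coupling, every strictly convex hypersurface. The second kind is time dependent, exists in every dimension and needs no null dust. It describes an anisotropic black hole that relaxes to the known static one. Finally, we derive the first law, a criterion for local thermodynamic stability, and an exact law of entropy production.
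\end{abstract}

\maketitle

\section{Introduction}

Einstein's theory describes gravity by a massless field of spin two. A nonlinear theory in which this field has a mass was constructed by de Rham, Gabadadze and Tolley \cite{dRGT}, and it is free of the Boulware--Deser ghost \cite{HR}. Its potential depends on a fixed reference metric $f_{\mu\nu}$ as well as on $g_{\mu\nu}$. Vegh chose a degenerate, purely spatial $f_{\mu\nu}$ and obtained black branes that dissipate momentum \cite{Vegh}. Their topological and higher dimensional versions were found in Ref.~\cite{Cai}. A Birkhoff theorem was proved in Ref.~\cite{Cao}, assuming a maximally symmetric transverse space and a reference metric proportional to its metric.

Quasitopological electromagnetism was proposed in Ref.~\cite{Liu} and extended by a $(d-2)$-form field strength in Ref.~\cite{Cisterna}. Its dyons can have several horizons and a rich phase structure \cite{Cisterna,Wei}. Ali and \"Ovg\"un \cite{AO} coupled the extended model to massive gravity and found an exact dyonic black hole in any dimension. Their solution is static, its horizon has constant curvature, and the reference metric is a constant multiple of the horizon metric. In Lovelock gravity, dyons with horizons of nonconstant curvature were later obtained \cite{AS}, but those horizons are still Einstein manifolds.

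Other theories offer more freedom in the horizon geometry. Free form fields and axions can reshape a horizon \cite{Bardoux,Yang}, and the base manifold is arbitrary in five dimensional Gauss--Bonnet gravity at the Chern--Simons point \cite{Dotti}. Exact time dependence is harder to obtain. In higher dimensional vacuum gravity, Robinson--Trautman spacetimes with a nonzero mass parameter are static \cite{PO}. In massive gravity and related holographic solids, evolving black holes have been built with null dust \cite{Hu}, perturbatively \cite{Rosen}, or numerically \cite{Baggioli}.

Here we remove all three restrictions on the solution of Ref.~\cite{AO}. Two observations make this possible. The quadratic graviton potential has the same radial dependence as the curvature of the horizon, so it can cancel the trace-free Ricci tensor. The linear potential has the same radial dependence as the rate of shear of the horizon, so it can drive an exact evolution. To our knowledge, the resulting non-Einstein and time-dependent black holes have not appeared before, even for Maxwell fields.

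The paper is arranged as follows. In Section II we integrate the field equations and divide the solutions into three classes. Section III treats static black holes with non-Einstein horizons, and Section IV treats time-dependent black holes. Their thermodynamics is derived in Section V. Section VI summarizes the results and their limits.

\section{General dyonic solution}

We write $n=d-2\geq2$, set $16\pi G_N=1$, and consider the action
\begin{equation}
\mathcal I=\int d^dx\sqrt{-g}\Big[R-2\Lambda+m^2\sum_{k=1}^{n}a_k\Xi_k+\mathfrak L_{QT}\Big],\qquad \Xi_k=k!\,\sigma_k(\zeta),\qquad \zeta=\sqrt{g^{-1}f},
\label{action}
\end{equation}
where $\sigma_k$ is the $k$th elementary symmetric polynomial of the eigenvalues. The model of Ref.~\cite{AO} has $a_k=0$ for $k>4$. Potentials with $k>n$ vanish, because our reference metric has rank $n$. The matter Lagrangian for the closed $2$-form $F$ and the closed $n$-form $H$ is \cite{Cisterna}
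\begin{equation}
\mathfrak L_{QT}=-\frac14F^2-\frac{1}{2\,n!}H^2-\chi\,\delta^{\rho_1\cdots\rho_d}_{\sigma_1\cdots\sigma_d}F_{\rho_1\rho_2}H_{\rho_3\cdots\rho_d}F^{\sigma_1\sigma_2}H^{\sigma_3\cdots\sigma_d},\qquad\chi\geq0 .
\end{equation}
The gravitational equations, whose derivation for degenerate $f_{\mu\nu}$ is given in Ref.~\cite{Cao}, read
\begin{equation}
G^\mu{}_\nu+\Lambda\delta^\mu_\nu+m^2X^\mu{}_\nu=\frac12\mathfrak T^\mu{}_\nu,\qquad
X=-\frac12\sum_ka_k\Big(\Xi_k\,I-\zeta\frac{\partial\Xi_k}{\partial\zeta}\Big).
\label{eom}
\end{equation}

Let $\Sigma$ be a closed, connected, oriented $n$-manifold with an arbitrary Riemannian metric $\bh$. We look for all smooth solutions of the form
\begin{equation}
\begin{split}
ds^2&=-f(v,r,x)\,dv^2+2\,dv\,dr+r^2h_{ij}(v,x)\,dx^idx^j,\qquad f_{\mu\nu}=\mathrm{diag}\big(0,0,\beta^2\bh_{ij}(x)\big),\\
F&=E(v,r,x)\,dv\wedge dr,\qquad H=B(v,r,x)\,r^n\,\mathrm{vol}_h ,
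\end{split}
\label{ansatz}
\end{equation}
where $\beta>0$, the coordinates $v$ and $r>0$ range over intervals, and $E$ and $B$ do not both vanish identically. This is a Robinson--Trautman metric without $dv\,dx^i$ terms. All uniqueness statements below refer to this class.

\subsection{The electromagnetic fields}

The interaction term is proportional to $[*(F\wedge H)]^2$. For the fields (\ref{ansatz}) one has $\mathfrak L_{QT}=\frac12(E^2-B^2+\alpha E^2B^2)$ with $\alpha=8\chi(n!)^2$, and the matter equations are
\begin{equation}
dF=0,\qquad dH=0,\qquad d\big[E(1+\alpha B^2)r^n\mathrm{vol}_h\big]=0,\qquad d\big[B(1-\alpha E^2)\,dv\wedge dr\big]=0 .
\end{equation}
The second and third equations give
\begin{equation}
B=\frac{\nu}{r^n},\qquad E=\frac{e\,r^n}{r^{2n}+\alpha\nu^2},
\label{EB}
\end{equation}
where $e\sqrt h$ and $\nu\sqrt h$ depend on $x$ only. The other two say that $E$ and $B(1-\alpha E^2)$ do not depend on $x$. These are rational functions of $r$ with leading terms $e/r^n$ and $\nu/r^n$, so $e$ and $\nu$ do not depend on $x$.

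Since one charge is nonzero, $\sqrt h$ is a function of $x$ times some $\Omega(v)^n$. The transformation $\tilde r=\Omega r$, $d\tilde v=dv/\Omega$ preserves the form (\ref{ansatz}) and removes $\Omega$. We may therefore assume that $\partial_v\sqrt h=0$, and then $e$ and $\nu$ are constants. The remaining constant rescaling can be used to give $h$ the same volume $V$ as $\bh$.

The nonzero components of the stress tensor are $\mathfrak T^v{}_v=\mathfrak T^r{}_r=-\varrho$ and $\mathfrak T^i{}_j=P\delta^i_j$, with
\begin{equation}
\varrho=E\frac{\partial\mathfrak L_{QT}}{\partial E}-\mathfrak L_{QT}=\frac{\nu^2}{2r^{2n}}+\frac{e^2}{2(r^{2n}+\alpha\nu^2)},\qquad
P=\mathfrak L_{QT}-B\frac{\partial\mathfrak L_{QT}}{\partial B}=-\varrho-\frac rn\varrho' .
\end{equation}
A prime denotes $\partial_r$ and a dot denotes $\partial_v$.

\subsection{The gravitational equations}

Tensors on $\Sigma$ are regarded as matrices, with one index raised by $h$, and $A^\circ$ is the trace-free part of $A$. The symbols $D$, $\Delta$, $\Ric$ and $\mathcal R$ denote the connection, Laplacian, Ricci tensor and scalar curvature of $h$. We define
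\begin{equation}
K=\sqrt{h^{-1}\bh},\qquad \Pi=\tfrac12h^{-1}\dot h,\qquad c_k=k!\,m^2a_k\beta^k,\qquad \omega=\frac{m^2a_1\beta}{2n},\qquad\gamma=m^2a_2\beta^2 .
\end{equation}
The shear $\Pi$ is trace free, and $\zeta=\mathrm{diag}(0,0,\beta K/r)$. Let $\lambda_i>0$ be the eigenvalues of $K$, and write $\sigma_k=\sigma_k(K)$ from now on. Let $Y_k$ be the matrix with the same eigenvectors as $K$ and eigenvalues $\lambda_i\,\partial\sigma_k/\partial\lambda_i$. Thus $Y_1=K$, $Y_2=\sigma_1K-K^2$, $Y_n=\sigma_nI$ and $\tr Y_k=k\sigma_k$. The nonzero components of $X$ are
\begin{equation}
m^2X^v{}_v=m^2X^r{}_r=-\frac12\sum_k\frac{c_k\sigma_k}{r^k},\qquad m^2X^i{}_j=-\frac12\sum_k\frac{c_k}{r^k}(\sigma_kI-Y_k)^i{}_j .
\end{equation}

Apart from those of $h$, the nonzero Christoffel symbols are
\begin{equation}
\begin{gathered}
\Gamma^v_{vv}=-\Gamma^r_{vr}=\tfrac12f',\quad \Gamma^v_{ij}=-rh_{ij},\quad \Gamma^r_{vv}=\tfrac12(ff'-\dot f),\quad \Gamma^r_{vi}=-\tfrac12D_if,\\
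\Gamma^r_{ij}=-r^2\Pi_{ij}-rfh_{ij},\quad \Gamma^i_{vv}=\frac{D^if}{2r^2},\quad \Gamma^i_{rj}=\frac{\delta^i_j}{r},\quad \Gamma^i_{vj}=\Pi^i{}_j .
\end{gathered}
\end{equation}
They give $R_{rr}=R_{ri}=0$ and
\begin{align}
R_{vr}&=-\frac{f''}{2}-\frac{nf'}{2r},&
R^i{}_j&=\frac{\Ric^i{}_j}{r^2}-\frac nr\Pi^i{}_j-\frac{(r^{n-1}f)'}{r^n}\delta^i_j,\\
R_{vi}&=D_j\Pi^j{}_i-\frac{(r^{n-2}D_if)'}{2r^{n-2}},&
R^r{}_v&=\frac{\Delta f}{2r^2}-\frac{n\dot f}{2r}-\tr\Pi^2 .
\end{align}
In particular $G^v{}_v=G^r{}_r=-\frac12R^i{}_i$. Each of the four tensors in Eq.~(\ref{eom}) satisfies $A^i{}_i=(n+r\partial_r)A^v{}_v$, so the transverse trace of that equation follows from its ${}^v{}_v$ component. It remains to impose the ${}^v{}_v$ component, the trace-free transverse part, $R^r{}_v=0$ and $R_{vi}=0$.

The ${}^v{}_v$ component is
\begin{equation}
\frac{n}{r^n}(r^{n-1}f)'=\frac{\mathcal R}{r^2}-2\Lambda+\sum_k\frac{c_k\sigma_k}{r^k}-\varrho .
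\label{vv}
\end{equation}
With an integration function $\mu(v,x)$, its solution is
\begin{equation}
f=-\frac{2\Lambda r^2}{n(n+1)}+\sum_{k=1}^nu_k\,r^{2-k}-\frac{\mu}{r^{n-1}}+\mathcal Q(r),\qquad
u_k=\frac{c_k\sigma_k+\delta_{k2}\mathcal R}{n(n+1-k)},
\label{f}
\end{equation}
where the electromagnetic term is that of Ref.~\cite{Cisterna},
\begin{equation}
\mathcal Q(r)=\frac{1}{nr^{n-1}}\int_r^\infty\varrho(y)\,y^ndy
=\frac{\nu^2+e^2\,{}_2F_1\!\left(1,\frac{n-1}{2n};\frac{3n-1}{2n};-\frac{\alpha\nu^2}{r^{2n}}\right)}{2n(n-1)\,r^{2n-2}} .
\end{equation}
The trace-free transverse equation is
\begin{equation}
\frac{\Ric^\circ}{r^2}-\frac nr\Pi+\frac12\sum_k\frac{c_k}{r^k}Y_k^\circ=0,
\end{equation}
and each power of $r$ must vanish separately. The power $r^{-1}$ gives $\Pi=\omega K^\circ$.

Put $u_{n+1}=-\mu$. The powers of $r$ in $R^r{}_v=0$ give
\begin{equation}
n\dot u_1=-2\tr\Pi^2,\qquad \Delta u_k=n\dot u_{k+1}\quad(1\leq k\leq n),\qquad \Delta u_{n+1}=0 .
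\label{chain}
\end{equation}
As $\Sigma$ is closed, $u_{n+1}$ does not depend on $x$. Suppose that $u_{k+1}$ does not depend on $x$. Integrating the middle equation over $\Sigma$ gives $\dot u_{k+1}=0$, so $u_k$ is harmonic and does not depend on $x$ either. By descending induction, $u_2,\dots,u_{n+1}$ are constants and $u_1=u_1(v)$. The first equation in (\ref{chain}) is automatic, since $\dot\sigma_1=-\tr(K\Pi)$ and $\Pi=\omega K^\circ$. Finally, $R_{vi}=0$ reduces to $D_j\Pi^j{}_i=0$. Writing $\kappa=u_2$, we have shown the following.

\medskip\noindent\textbf{Result 1.} \emph{In the gauge $\partial_v\sqrt h=0$, the fields (\ref{ansatz}) solve all the field equations if and only if they are given by Eqs.~(\ref{EB}) and (\ref{f}), the quantities $e,\nu,\mu,u_2,\dots,u_n$ are constant, $u_1$ depends on $v$ only, and}
\begin{align}
&\Pi=\omega K^\circ,\qquad D_j\Pi^j{}_i=0,\label{flow}\\
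&\Ric+\gamma\,(\sigma_1K-K^2)=(n-1)\kappa\,I,\label{hor}\\
&c_kY_k^\circ=0\qquad(3\leq k\leq n-1).\label{high}
\end{align}

If $\bh$ has constant sectional curvature $\Theta=0,\pm1$, then $h=\bh$ satisfies these conditions with $K=I$ and $\kappa=\Theta+\gamma$. After the substitution $dt=dv-dr/f$, this is the solution of Ref.~\cite{AO}. (The $a_3$ term displayed there for $d=4$, and the $a_4$ term for $d=5$, only shift $\mu$.)

The couplings divide the solutions into three classes. In \emph{class A}, some $c_k$ with $3\leq k\leq n-1$ is nonzero, which requires $d\geq6$. Two eigenvalues of $Y_k$ differ by $\lambda_i-\lambda_j$ times the polynomial $\sigma_{k-1}$ of the other $n-2$ eigenvalues, and this factor is positive for $k\leq n-1$. Hence Eq.~(\ref{high}) forces $K=\lambda I$. Constancy of $u_k$ makes $\lambda$ constant, and the volume normalization gives $h=\bh$. A solution therefore exists exactly when $\bh$ is Einstein, and it is static with the metric function of Ref.~\cite{AO}.

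In the other two classes $c_3=\dots=c_{n-1}=0$, which is no restriction for $d=4$ or $5$. \emph{Class B} has $\omega=0$ and \emph{class C} has $\omega\neq0$.

In every class the metric is smooth for $r>0$. The eigenvalue $G^v{}_v$ of the Einstein tensor diverges like $r^{-2n}$, so $r=0$ is a curvature singularity. If $\Lambda<0$, the right side of Eq.~(\ref{vv}) is positive at large $r$. For a static solution, any sufficiently large $r_+$ is then a simple and outermost zero of $f$ for a suitable $\mu$, and it is an event horizon with metric $r_+^2h$.

\section{Static dyonic black holes with non-Einstein horizons}

In class B, Eq.~(\ref{flow}) says that $h$ is static. We take $n\geq3$ in this section. The only remaining conditions are Eq.~(\ref{hor}) and the constancy of $c_n\det K$. If $\gamma\neq0$, the horizon fails to be Einstein wherever $K$ is not a multiple of the identity.

\subsection{Arbitrary horizons}

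Let $\gamma\neq0$ and $c_k=0$ for $k\neq2$. We prescribe $h$ and solve Eq.~(\ref{hor}) for $K$:
\begin{equation}
\sigma_1K-K^2=W,\qquad W=\frac{(n-1)\kappa I-\Ric}{\gamma}.
\label{gauss}
\end{equation}
This has the form of the contracted Gauss equation, which Li and Weinstein solved in their work on isometric embeddings \cite{LW}. For completeness we give a short convexity proof of the algebraic fact that we need. Suppose that the eigenvalues of $W$ obey
\begin{equation}
0<w_i<\sum_{j\neq i}w_j\qquad\text{for all }i.
\label{cone}
\end{equation}
We claim that Eq.~(\ref{gauss}) has exactly one positive solution, and that it depends smoothly on $W$.

Any solution commutes with $W$. With $\lambda_i=\exp y_i$, the equations $\lambda_i(\sigma_1-\lambda_i)=w_i$ say that $y$ is a critical point of
\begin{equation}
\mathcal F(y)=\sum_{i<j}\exp(y_i+y_j)-\sum_iw_iy_i .
\end{equation}
Its Hessian $\sum_{i<j}\lambda_i\lambda_j(\xi_i+\xi_j)^2$ is positive definite for $n\geq3$. Consider a ray $y=t\xi$, $\xi\neq0$, and let $\xi_1$ be the largest component. If some $\xi_i+\xi_j$ with $i\neq j$ is positive, $\mathcal F$ grows exponentially. Otherwise $\sum_iw_i\xi_i<0$. This is clear for $\xi_1\leq0$, while for $\xi_1>0$ the sum is at most $\xi_1(w_1-\sum_{j\neq1}w_j)$. Thus the strictly convex function $\mathcal F$ tends to $+\infty$ on every ray and has exactly one critical point.

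Equal $w_i$ give equal $\lambda_i$, so $K$ does not depend on the choice of eigenbasis. The differential of $K\mapsto\sigma_1K-K^2$ is invertible on diagonal variations, by positivity of the Hessian. It multiplies the off-diagonal entry $\delta K_{ij}$ by $\sigma_1-\lambda_i-\lambda_j>0$. Smoothness follows from the inverse function theorem, and the claim is proved.

Since $\Sigma$ is compact and $n\geq3$, Eq.~(\ref{cone}) holds everywhere once $\kappa/\gamma$ is large enough. Setting $\bh=hK^2$, we obtain the next result.

\medskip\noindent\textbf{Result 2.} \emph{Let $d\geq5$, $\Lambda<0$, $\gamma\neq0$ and $a_k=0$ for $k\neq2$. For every closed oriented Riemannian $(d-2)$-manifold $(\Sigma,h)$ and every sufficiently large $\kappa/\gamma$, there is exactly one reference metric $\bh$ for which Eq.~(\ref{ansatz}) is a solution with}
\begin{equation}
f=\kappa-\frac{2\Lambda r^2}{n(n+1)}-\frac{\mu}{r^{n-1}}+\mathcal Q(r).
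\label{fB}
\end{equation}
\emph{Hence $(\Sigma,h)$ is, up to a constant scale, the event horizon of an exact static dyon with any given charges.}
\medskip

No symmetry or curvature condition is imposed on $h$, and the topology is unrestricted. For $\gamma<0$, the effective stress tensor $-m^2X$ satisfies the dominant energy condition, because the eigenvalues of $Y_2$ lie between $0$ and $\sigma_2$.

\subsection{Reference metrics of constant curvature}

New horizons also occur for the reference metrics used in Ref.~\cite{AO}. First, let $n$ be odd, let $\bh$ be the unit round metric on $S^n$, and let $\eta$ be the unit one-form along the Hopf fibres. The squashed metric $h=\bh+(q^2-1)\eta^2$ has Ricci eigenvalues $n+1-2q^2$ in the horizontal directions and $(n-1)q^2$ along the fibre \cite{Besse}. (We do not normalize its volume.) The corresponding eigenvalues of $K$ are $1$ and $1/q$, and those of $Y_2$ are $n-2+1/q$ and $(n-1)/q$. Subtracting the two components of Eq.~(\ref{hor}) gives
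\begin{equation}
(1-q)\Big[(n+1)(1+q)-\frac{(n-2)\gamma}{q}\Big]=0 .
\end{equation}
Besides $q=1$, there is one positive root for each $\gamma>0$:
\begin{equation}
q=\frac12\left(\sqrt{1+\frac{4(n-2)\gamma}{n+1}}-1\right),\qquad \kappa=q^2+\frac\gamma q .
\label{berger}
\end{equation}
Since $\det K$ is constant, $c_n$ is arbitrary here.

Second, let $\bh$ have curvature $\Theta=\pm1$ and connection $\bar D$. Take any function $\psi$ on $\Sigma$ for which
\begin{equation}
L^i{}_j=(1+\Theta\psi)\,\delta^i_j+\bar D^i\bar D_j\psi
\label{L}
\end{equation}
is positive, and put $h=\bh L^2$, so that $K=L^{-1}$. The Ricci identity shows that $\bar D_iL_{jk}$ is totally symmetric. Therefore the connection $L^{-1}\circ\bar D\circ L$, which preserves $h$, has no torsion and equals $D$. Its curvature is the conjugate by $L$ of that of $\bh$, which gives
\begin{equation}
\mathcal R_{ijkl}=\Theta\,(K_{ik}K_{jl}-K_{il}K_{jk}),\qquad \Ric=\Theta\,Y_2 .
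\end{equation}
Thus Eq.~(\ref{hor}) holds with $\kappa=0$ whenever $\gamma=-\Theta$. For $\Theta=1$, this $h$ is the classical expression for the metric of a convex hypersurface with support function $1+\psi$, parametrized by its Gauss map.

\medskip\noindent\textbf{Result 3.} \emph{In class B with the round reference metric and odd $d\geq5$, the squashed sphere (\ref{berger}) is a non-Einstein horizon for every $\gamma>0$ other than $2(n+1)/(n-2)$. If $d\geq5$, $\Theta=\pm1$, $\gamma=-\Theta$ and $a_k=0$ for $k\neq2$, there is a family of solutions depending on a free function $\psi$, with $f$ given by Eq.~(\ref{fB}) at $\kappa=0$. For $\Theta=1$, its horizons include, up to scale, every closed hypersurface of $\mathbb R^{d-1}$ with positive principal curvatures.}

\section{Time-dependent dyonic black holes}

\subsection{Integration of the flow}

In class C, the first equation of (\ref{flow}) is an ordinary differential equation for $h$ at each point of $\Sigma$. It has a solution that stays diagonal in the initial eigenbasis of $K$, so by uniqueness this is the only one. The eigenvalues $\ell_i=1/\lambda_i$ obey $\dot\ell_i=\omega(1-\sigma_1\ell_i/n)$. Since $\sigma_1$ depends on $v$ only,
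\begin{equation}
\ell_i=\frac{\tau(v)+s_i(x)}{J(v)},\qquad \dot J=\frac{\omega\sigma_1}{n}J,\qquad\dot\tau=\omega J,\qquad J>0 .
\end{equation}
The condition $\partial_v\sqrt h=0$ says that $\prod_i(\tau+s_i(x))$ is $J^n$ times a function of $x$. These monic polynomials in $\tau$ are therefore proportional at any two points, and so they are equal. Hence the $s_i$ are constants, and the volume normalization gives $\det K=1$. We shift $\tau$ so that $\sum_is_i=0$. Every solution of class C thus has the form
\begin{equation}
h=\frac{\bh\,(\tau I+N)^2}{J^2},\qquad J=\prod_{i=1}^n(\tau+s_i)^{1/n},\qquad \frac{d\tau}{dv}=\omega J,\qquad u_1=2\omega\frac{dJ}{d\tau}.
\label{solC}
\end{equation}
Here $N(x)$ is trace free and symmetric with respect to $\bh$, has constant eigenvalues $s_i$, and $\tau>-\min s_i$. By Result 1, Eq.~(\ref{solC}) is a solution exactly when $D_jK^j{}_i=0$ and Eq.~(\ref{hor}) hold for all $\tau$, with constant $\kappa$. The case $N=0$ is the known static black hole.

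Take $\bh=\sum_idx_i^2$ on a torus and $N=\mathrm{diag}(s_i)$. Then $h$ is flat and $K$ is parallel. Equation (\ref{hor}) holds with $\kappa=\gamma$ if either $\gamma=0$ or $n=2$, since $Y_2=I$ in the latter case. Using $\tau$ as a coordinate, we obtain
\begin{equation}
\begin{split}
ds^2&=-\frac{f\,d\tau^2}{\omega^2J^2}+\frac{2\,d\tau\,dr}{\omega J}+\frac{r^2}{J^2}\sum_{i=1}^n(\tau+s_i)^2dx_i^2,\\
f&=-\frac{2\Lambda r^2}{n(n+1)}+\frac{2\omega Jr}{n}\sum_{i=1}^n\frac{1}{\tau+s_i}+\frac{c_n}{n\,r^{n-2}}-\frac{\mu}{r^{n-1}}+\mathcal Q(r).
\end{split}
\label{torus}
\end{equation}
In four dimensions $s_1=-s_2=s>0$, so $\tau=s\cosh\omega v$ and $J=s\sinh\omega v$ with $\omega v>0$. The solution becomes
\begin{equation}
\begin{split}
ds^2&=-f\,dv^2+2\,dv\,dr+r^2\Big[\coth^2\frac{\omega v}{2}\,dx^2+\tanh^2\frac{\omega v}{2}\,dy^2\Big],\qquad\omega=\frac{m^2a_1\beta}{4},\\
f&=-\frac{\Lambda r^2}{3}+2\omega r\coth\omega v+m^2a_2\beta^2-\frac\mu r+\frac{\nu^2+e^2\,{}_2F_1\!\left(1,\frac14;\frac54;-\frac{32\chi\nu^2}{r^4}\right)}{4r^2}.
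\end{split}
\label{4d}
\end{equation}
It requires no relation among the couplings.

There are curved examples as well. Let $n=2p$, and let $\bh=\bh_++\bh_-$ be a product of two $p$-dimensional Einstein metrics with Einstein constant $-(p-1)\gamma$. Let $N=\pm s$ on the two factors, so that $\lambda_+\lambda_-=1$. On each factor $\Ric=-(p-1)\gamma\lambda_\pm^2$ and $Y_2=(p-1)\lambda_\pm^2+p$. Hence
\begin{equation}
h=\coth^2\frac{\omega v}{2}\,\bh_++\tanh^2\frac{\omega v}{2}\,\bh_-,\qquad u_1=2\omega\coth\omega v,\qquad\kappa=\frac{p\gamma}{n-1}
\label{product}
\end{equation}
is a solution. Evolving horizons therefore exist for every $a_2$ in every even dimension.

The time dependence is not a coordinate effect. One of the scalars $H^2$ and $F^2$ is a nonzero multiple of $r^{-2n}$, while $\Xi_1=\beta\sigma_1/r$ and $\dot\sigma_1=-\omega\tr(K^\circ)^2\neq0$ for $N\neq0$. These invariants determine both $r$ and $v$, so every symmetry of the fields is tangent to $\Sigma$.

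Now let $\omega>0$, which is the sign used in the examples of Ref.~\cite{AO}. Since $J=\tau+O(1/\tau)$, the solution exists for all later $v$ and $\tau$ grows like $\exp(\omega v)$. Also $\sigma_1\geq n$, because $\det K=1$. If $f_\infty$ is the static metric function with $h=\bh$ and the same $\mu,e,\nu$, then
\begin{equation}
h-\bh=O\big(\exp(-\omega v)\big),\qquad 0\leq\frac{f-f_\infty}{r}=u_1-2\omega=O\big(\exp(-2\omega v)\big).
\label{decay}
\end{equation}
Suppose that $\Lambda<0$ and that $f_\infty$ has a simple largest zero $r_\infty$. Outgoing radial light rays obey $dr/dv=f/2$, so those with $r>r_\infty$ reach infinity. For a fixed $r_1$ slightly below $r_\infty$, we have $f(v,r_1)<0$ at all late times. Future-directed causal curves satisfy $dv\geq0$ and $2\,dr\leq f\,dv$, so none can then cross $r_1$ outwards. The spacetime thus has an event horizon, and it settles down to the static dyon. For $\omega<0$ the same limit is reached as $v\to-\infty$.

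\subsection{Uniqueness for reference metrics of constant curvature}

We now determine when $N\neq0$ is possible if $\bh$ has constant curvature $\Theta=0,\pm1$. Indices of $N$ are moved with $\bh$. The conditions on Eq.~(\ref{solC}) are analytic in $\tau$, so they hold on the whole half-line and can be expanded at large $\tau$. There $h=\bh(I+2N/\tau+\dots)$ and $K=I-N/\tau+\dots$.

At order zero, Eq.~(\ref{hor}) gives $\kappa=\Theta+\gamma$. At order $1/\tau$, the divergence condition gives $\bar D^jN_{ji}=0$. The first variations of $\Ric$ and $Y_2$ are then $-\bar\Delta N+2\Theta N$ and $-(n-2)N$, so
\begin{equation}
-\bar\Delta N=\big[(n-2)\gamma-2\Theta\big]N .
\label{lin}
\end{equation}

Suppose that $N\neq0$ and $\kappa\neq0$. The left side of Eq.~(\ref{hor}) is $J^2$ times a rational function of $\tau$, so $J^2$ is rational. An eigenvalue of multiplicity $p$ contributes a factor $(\tau+s_i)^{2p/n}$ to $J^2$. Hence $N$ has just two eigenvalues $\pm s$, each of multiplicity $p=n/2$. Then $h=z^{-1}(z^2\bh_++\bh_-)$, where $z=(\tau+s)/(\tau-s)$ and $\bh_\pm$ are the restrictions of $\bh$ to the eigenspaces. It follows that $\mathcal R$ is an odd rational function of $z$. The trace of Eq.~(\ref{hor}) is
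\begin{equation}
\mathcal R+\gamma\big[p(p-1)(z+z^{-1})+2p^2\big]=n(n-1)\kappa .
\end{equation}
Its even part gives $p\gamma=(n-1)(\Theta+\gamma)$, that is, $(n-2)\gamma=-2(n-1)\Theta$. Including the case $\kappa=0$, Eq.~(\ref{lin}) leaves two possibilities:
\begin{equation}
\begin{aligned}
&\text{(a)}\quad\gamma=-\Theta,&&\bar\Delta N=n\Theta N;\\
&\text{(b)}\quad n=2p,\quad (n-2)\gamma=-2(n-1)\Theta,\qquad&&\bar\Delta N=2n\Theta N .
\end{aligned}
\end{equation}
We contract with $N$ and integrate over $\Sigma$. For $\Theta=1$, both cases give $N=0$. For $\Theta=0$, both give $\bar DN=0$ and $(n-2)\gamma=0$, which is locally the solution (\ref{torus}).

For $\Theta=-1$ in case (a), integration by parts gives
\begin{equation}
\frac12\int|\bar D_iN_{jk}-\bar D_jN_{ik}|^2=\int\big(|\bar DN|^2+n\Theta|N|^2\big)=0 ,
\end{equation}
so $C_{abc}=\bar D_aN_{bc}$ is totally symmetric. We now follow Cartan's argument for isoparametric hypersurfaces \cite{Cartan}. Work in an orthonormal eigenbasis at a point, with no summation over $a$ or $b$. Because the eigenvalues are constant, first order perturbation theory shows that $C_{abc}=0$ when two indices have the same eigenvalue. At second order it gives $\bar D_b\bar D_bN_{aa}=2\sum_{s_c\neq s_a}C_{abc}^2/(s_c-s_a)$. The Ricci identity and the symmetry of $C$ give $\bar D_b\bar D_bN_{aa}-\bar D_a\bar D_aN_{bb}=\Theta(s_a-s_b)$. For $s_a\neq s_b$ we obtain
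\begin{equation}
\Theta=2\sum_{s_c\neq s_a,s_b}\frac{C_{abc}^2}{(s_c-s_a)(s_c-s_b)} .
\end{equation}
The right side is nonnegative if $s_a$ and $s_b$ are consecutive eigenvalues, which contradicts $\Theta=-1$.

For $\Theta=-1$ in case (b), the tangent bundle splits into two bundles of rank $p$. If $p$ is odd, this forces the Euler characteristic to vanish. That is impossible for a closed hyperbolic manifold of even dimension, by the Gauss--Bonnet theorem. We collect these findings.

\medskip\noindent\textbf{Result 4.} \emph{Equations (\ref{torus})--(\ref{product}) are exact solutions, and they are nonstationary when $N\neq0$. For $a_1>0$ they approach the static dyon at the rates (\ref{decay}). Conversely, let $m^2a_1\neq0$, let $\bh$ have constant curvature $\Theta$, and exclude the case}
\begin{equation}
\text{class C},\qquad\Theta=-1,\qquad d=6,10,14,\dots,\qquad m^2a_2\beta^2=\frac{2(d-3)}{d-4}.
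\label{exception}
\end{equation}
\emph{Then every solution of the form (\ref{ansatz}) is either the static solution of Ref.~\cite{AO} or, locally, the solution (\ref{torus}). The latter occurs exactly in class C with $\Theta=0$ and $(d-4)a_2=0$.}

\section{Thermodynamics of dyonic black holes}

Let $r_+$ be the largest zero of $f$, assumed simple. For a static solution it is a Killing horizon. For an evolving solution it is a marginally trapped surface, since the outgoing null normal $\partial_v+\frac12f\partial_r$ has expansion $nf/2r$. In the normalization of Ref.~\cite{Cisterna}, we define
\begin{equation}
M=nV\mu,\qquad S=4\pi Vr_+^n,\qquad Q_e=Ve,\qquad Q_\nu=V\nu ,
\end{equation}
and
\begin{equation}
T=\frac{f'(r_+)}{4\pi}=\frac1{4\pi}\Big[-\frac{2\Lambda r_+}{n}+\sum_{k=1}^n(n+1-k)u_kr_+^{1-k}-\frac{r_+\varrho(r_+)}{n}\Big].
\label{T}
\end{equation}
In the static case, $T$ is the Hawking temperature. The potentials conjugate to the charges are
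\begin{equation}
\Phi_e=\int_{r_+}^\infty\frac{e\,y^n\,dy}{y^{2n}+\alpha\nu^2},\qquad
\Phi_\nu=\frac{\nu}{(n-1)r_+^{n-1}}-\int_{r_+}^\infty\frac{\alpha\nu e^2\,y^n\,dy}{(y^{2n}+\alpha\nu^2)^2}.
\end{equation}

We vary among solutions at fixed couplings, $\bh$ and $V$, and allow the shape to change by $\delta h=2h\Psi$, with $\int\sqrt h\,\tr\Psi=0$. The condition $f(r_+)=0$ gives
\begin{equation}
\delta M=T\delta S+\Phi_e\delta Q_e+\Phi_\nu\delta Q_\nu+nV\sum_kr_+^{n+1-k}\delta u_k .
\end{equation}
To find $\delta u_k$, we integrate its definition (\ref{f}) over $\Sigma$ and vary. The variation of the measure drops out because $u_k$ is constant on $\Sigma$. We have $\delta\sigma_k=-\tr(Y_k\Psi)$, and $\delta\mathcal R=-2\tr(\Ric\,\Psi)$ up to a divergence. Hence
\begin{equation}
n(n+1-k)V\,\delta u_k=-\int_\Sigma\sqrt h\,\tr\big[(c_kY_k+2\delta_{k2}\Ric)\Psi\big].
\end{equation}
For $k\geq2$, Result 1 shows that $c_kY_k+2\delta_{k2}\Ric$ is a constant multiple of the identity, so $\delta u_k=0$. For $k=1$, the trace is constant on $\Sigma$ and the trace-free part is $2n\Pi$. The first law is therefore
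\begin{equation}
\delta M=T\delta S+\Phi_e\delta Q_e+\Phi_\nu\delta Q_\nu-2r_+^n\int_\Sigma\sqrt h\,\tr(\Pi\Psi).
\label{first}
\end{equation}
For all the static solutions the last term vanishes. In particular, the function $\psi$ of Eq.~(\ref{L}) changes the shape of the horizon at no cost in mass.

Along an evolving solution, $M$ and the charges are constant and $\Psi=\Pi\,\delta v$. Equation (\ref{first}) becomes
\begin{equation}
T\,\frac{dS}{dv}=2Vr_+^n\tr\Pi^2=\frac{S}{2\pi}\,\Pi_{ij}\Pi^{ij}.
\label{second}
\end{equation}
The entropy increases whenever $T>0$ and $\Pi\neq0$, for either sign of $a_1$. Equation (\ref{second}) has the form of viscous heating in a fluid whose ratio of shear viscosity to entropy density is $1/4\pi$, the value familiar from linear response \cite{KSS}. Here it is exact at any anisotropy.

For static solutions, the heat capacity at fixed charges is $C_H=nST/(r_+\,\partial T/\partial r_+)$. Suppose that $\Lambda<0$ and $u_k\leq0$ for $1\leq k\leq n$. Since $\varrho'<0$, Eq.~(\ref{T}) shows that $T/r_+$ increases strictly from $-\infty$ to a positive limit. Thus $T$ has exactly one zero $r_{ext}$, and beyond it $\partial T/\partial r_+>T/r_+>0$. Every nonextremal black hole in this range has $C_H>0$. This covers the arbitrary horizons of Result 2 with $a_2<0$ and $\kappa\leq0$, and the whole family (\ref{L}).

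\section{Summary and conclusion}

We have solved massive gravity with generalized quasitopological electromagnetism for the fields (\ref{ansatz}), with an arbitrary spatial reference metric. The field equations reduce to the conditions of Result 1, and the topological dyon of Ref.~\cite{AO} is the case $K=I$. If a potential of order $3\leq k\leq d-3$ is present, this case is the only one. The vanishing of these couplings in the new solutions for $d\geq6$ is therefore necessary within our ansatz.

When the linear potential is also absent, the solutions are static but their horizons need not be Einstein. In $d\geq5$ every closed oriented Riemannian manifold occurs for some reference metric, and the round reference metric already admits squashed and convex horizons. When the linear potential is present, the horizon obeys a flow that we integrated in closed form. This gives evolving dyons in every dimension, with the exact entropy production (\ref{second}). For nonzero linear potential and the reference metrics of Ref.~\cite{AO}, our list of solutions is complete apart from the case (\ref{exception}), which we have not decided.

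For $\Lambda<0$ the metric $h$ also appears on the conformal boundary. Solutions with different $h$ thus have different boundary data, and the evolving solutions have a time-dependent boundary metric. For this reason we have not compared their free energies. The relaxation (\ref{decay}) is a property of these solutions and does not establish dynamical stability. Stability under general perturbations, a full classification of the solutions of Eq.~(\ref{hor}) for a fixed reference metric, and the inclusion of rotation remain open.

\end{document}
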